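\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\La}{\operatorname{La}}

\title[A Short Proof of Tompkins's Bound]{A Short Proof of Tompkins's Bound for Diamond-Free Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tompkins disproved the diamond conjecture by showing that $2^{[n]}$ has a diamond-free subfamily of size at least
\[
\left(2+\frac{29}{135}\prod_{i=1}^{\infty}(1-4^{-i})+o(1)\right)\binom{n}{\lfloor n/2\rfloor}.
\]
We give a shorter proof of this bound. We keep his family, but compare the sets it adds to two full layers directly with the sets it deletes from them. One product of two geometric series then replaces the enumeration of matrices by rank and the calculation of the limiting density in each layer.
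\end{abstract}

\maketitle

\section{Introduction}

Write $2^{[n]}$ for the Boolean lattice of subsets of $[n]=\{1,\dots,n\}$. A family $\mathcal F\subseteq2^{[n]}$ is \emph{$P$-free}, for a finite poset $P$, if no injection from $P$ to $\mathcal F$ preserves order. The largest size of such a family is denoted by $\La(n,P)$. This note concerns the diamond $Q_2$. A copy of $Q_2$ consists of four distinct sets $A,X,Y,C$ with $A\subset X\subset C$ and $A\subset Y\subset C$.

When $P$ is a chain, the theorems of Sperner~\cite{Sperner} and Erd\H{o}s~\cite{Erdos} show that a union of middle layers is extremal. The problem for other posets goes back to Katona and Tarj\'an~\cite{KatonaTarjan}. Bukh~\cite{Bukh} and Griggs and Lu~\cite{GriggsLu} conjectured that consecutive middle layers are asymptotically optimal for every $P$. Ellis, Ivan and Leader~\cite{EllisIvanLeader} refuted this for the Boolean posets $Q_d$ with $d\ge4$, by labelling the ground set with vectors over a finite field.

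For the diamond, the prediction was that the coefficient of $\binom n{\lfloor n/2\rfloor}$ in $\La(n,Q_2)$ tends to $2$. This became known as the diamond conjecture. Czabarka, Dutle, Johnston and Sz\'ekely~\cite{CDJS} found many families attaining the coefficient $2$, and Tompkins~\cite{Tompkins} was the first to exceed it. We reprove his result.

\begin{theorem}[Tompkins]\label{thmMain}
Let $\Delta_4=\prod_{i=1}^{\infty}(1-4^{-i})$. Then
\[
\La(n,Q_2)\ge\left(2+\frac{29}{135}\Delta_4+o(1)\right)\binom n{\lfloor n/2\rfloor}.
\]
\end{theorem}

The coefficient here is $2.147908\ldots$. In the other direction, Gr\'osz, Methuku and Tompkins~\cite{GMT} proved an upper bound with coefficient $(3+\sqrt2)/2\approx2.2071$. For families lying in three layers, as this one does, Manske and Shen~\cite{ManskeShen} obtained about $2.1547$, and Balogh, Hu, Lidick\'y and Liu~\cite{BHLL} obtained $2.15121$. Ai, Liu and Song~\cite{AiLiuSong} recently showed that the optimal coefficient for the three middle layers converges.

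The family we use and the reason it is diamond-free are both due to Tompkins. Our simplification is in the count, which takes up most of his proof. He first enumerates the matrices of each rank, using Gaussian binomial coefficients and the equality of row and column rank, and then evaluates a limiting density for each of the three layers. We need none of these steps.

Instead, we view the family as the result of an exchange. Starting from two full layers, it gains a proportion $p$ of the layer below them and loses some sets from each of the two. When the labels of a set are revealed in order, all three events require the same initial increases in dimension. Thus $p$ is a common factor, and the two losses are at most $\frac34p$ and $\frac4{45}p$. Revealing random vectors in order is a classical device; see Arratia and Earnest~\cite{ArratiaEarnest} for a study of the resulting Markov chain. The proof below quotes no result about this chain or from the papers above.

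\section{Proof of Theorem~\ref{thmMain}}

Let $n\ge4$ and $k=\lfloor n/2\rfloor$, and give each $x\in[n]$ a label $\phi(x)\in\F_4^k$. Let $\mathcal B$ consist of the $k$-sets whose labels form a basis of $\F_4^k$. Let $\mathcal H_s$ consist of the $s$-sets whose labels span a hyperplane, that is, a subspace of codimension~$1$. Put
\[
\mathcal F=\mathcal H_{k-1}\cup\left(\binom{[n]}k\setminus\mathcal B\right)\cup\left(\binom{[n]}{k+1}\setminus\mathcal H_{k+1}\right).
\]

\begin{proposition}\label{propFree}
Whatever the labels are, $\mathcal F$ is $Q_2$-free.
\end{proposition}

\begin{proof}
As $\mathcal F$ lies in three consecutive layers, a diamond in it has the form $A$, $A\cup\{x\}$, $A\cup\{y\}$, $A\cup\{x,y\}$ with $A\in\mathcal H_{k-1}$. Let $H$ be the hyperplane spanned by the labels of $A$. If $\phi(x)$ or $\phi(y)$ lies outside $H$, then one of the two middle sets is in $\mathcal B$. Otherwise the top set is in $\mathcal H_{k+1}$. In both cases one of the four sets is missing from $\mathcal F$.
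\end{proof}

Now let the labels be independent and uniformly distributed, and set
\[
p=\prod_{i=2}^{k}(1-4^{-i})\ge\frac43\Delta_4.
\]

\begin{lemma}\label{lemExchange}
Fixed sets $A,X,C\subseteq[n]$ of sizes $k-1,k,k+1$, respectively, satisfy
\[
\Pr(A\in\mathcal H_{k-1})=p,\qquad
\Pr(X\in\mathcal B)=\frac34p,\qquad
\Pr(C\in\mathcal H_{k+1})\le\frac4{45}p.
\]
\end{lemma}

\begin{proof}
Reveal the labels of the set one at a time and follow the codimension of their span, which starts at $k$. If it currently equals $i$, then, whatever has happened so far, it \emph{stalls} at $i$ with probability $4^{-i}$ and otherwise \emph{drops} to $i-1$. Each of the three events requires one drop from each of $k,k-1,\dots,2$, and the probabilities of these $k-1$ steps multiply to $p$.

For $A$ there is no other step. For $X$ the one other step is the drop from $1$, which has probability $3/4$. For $C$ the two other steps are stalls, and the codimensions $i\le j$ at which they occur determine the whole sequence of steps. Writing $j=i+d$, we get
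\[
\Pr(C\in\mathcal H_{k+1})
=p\sum_{1\le i\le j\le k}4^{-i-j}
\le p\sum_{i\ge1}16^{-i}\sum_{d\ge0}4^{-d}
=p\cdot\frac1{15}\cdot\frac43.\qedhere
\]
\end{proof}

By Proposition~\ref{propFree} and Lemma~\ref{lemExchange},
\[
\La(n,Q_2)\ge\mathbb E|\mathcal F|
\ge p\binom n{k-1}+\left(1-\frac34p\right)\binom nk+\left(1-\frac4{45}p\right)\binom n{k+1}.
\]
Both $\binom n{k-1}$ and $\binom n{k+1}$ equal $(1+o(1))\binom nk$, and
\[
\left(1-\frac34-\frac4{45}\right)p=\frac{29}{180}p\ge\frac{29}{135}\Delta_4.
\]
Theorem~\ref{thmMain} follows.

\begin{remark}
With labels in $\F_q^k$, the same argument gives the coefficient
\[
2+\left(\frac1q-\frac{q}{(q-1)(q^2-1)}\right)\prod_{i=2}^{\infty}(1-q^{-i}),
\]
which is the constant $c_q$ of~\cite{Tompkins} in factored form. The bracket compares the chance of one stall at codimension $1$ with the total weight of all pairs of stalls. It is negative for $q=2$ and positive for every $q\ge3$.
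\end{remark}

\section{Use of automated tools}

This note was written by Claude, an AI model developed by Anthropic. No step of the proof relies on a computer calculation.

\end{document}
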